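\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Error bounds for mapping the finite temperature phase diagram of the Bose-Hubbard model from density profiles in a trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Zhou, Kato, Kawashima and Trivedi proposed that the superfluid boundary can be read from a peak of the compressibility $\kappa$ in a trap~\cite{Z1}. Pollet, Prokof'ev and Svistunov objected that gradients round this peak, can create peaks of their own, and leave a signal buried in noise~\cite{Com,PPS}. The reply~\cite{Z2} gave a numerical example and argued that gradient effects fade in a flat trap, but did not bound the error. Here we prove such a bound for the Bose-Hubbard model. Let $g$ be the change of the trap potential per lattice spacing. Wherever the bulk $\kappa$ is bounded, even at a critical point, the shell-averaged density equals the bulk density to order $g^{1/2}$, up to logarithms. If the bulk $\kappa$ has its expected cusp, the steepest step of the profile gives the critical chemical potential $\mu_c$ to $O(g^{0.49})$.

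The best account so far is trap-size scaling~\cite{PPS,CV,CTV,DV}. It predicts a rounding width $g^{1/(1+\nu)}=g^{0.598}$ and agrees with simulations, but it is a hypothesis about the trapped system. Rigorous forms of the local density approximation~\cite{LLS,JLM} treat the energy functionals of other models by cutting space into cells. In our problem a cut costs a fixed energy per boundary site, which leads to a density error of order $g^{1/3}$. We get past this by showing that, in every phase, regions separated by a layer of thickness $\ell$ are coupled by a free energy of only $O(\ln^2\ell/\ell)$ per boundary site. We know of no earlier bound of this kind for the model, and of no proven rate for $\mu_c$ at its thermal transition.

We work on a periodic cubic lattice of side $L\ge3$ in $d$ dimensions, with $t,U>0$, $T=1/\beta>0$ and
\begin{align*}
H[u]={}&-t\sum_{\langle xy\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)\\
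&+\sum_x\Big[\frac U2n_x(n_x-1)-u_xn_x\Big].
\end{align*}
The function $F[u]=T\ln{\rm Tr}\,e^{-\beta H[u]}$ is convex, and $\partial F/\partial u_x=\langle n_x\rangle$. For constant $u=\mu$ the density is $n(\mu)$, and $\kappa=dn/d\mu$. In the trap, $u$ is the local chemical potential $\phi_x$. Constants $C$ depend only on $d$.

(1) The first question is how far a gradient can distort the profile. Fix a value $\mu$ and a resolution $\delta$, with $4g\le\delta\le t/20$. We ask two things of the trap, both in the window $[\mu-4\delta,\mu+4\delta]$:

(a) $|\phi_x-\phi_y|\le g$ on every bond for which the interval between $\phi_x$ and $\phi_y$ meets the window;

(b) each subinterval of length $g$ contains $\phi_x$ for at most $A$ sites.

Put $f_x=\max(0,1-|\phi_x-\mu|/\delta)$, assume $|f|=\sum_xf_x>0$, and define the shell average
\[
\bar n(\mu)=|f|^{-1}\sum_xf_x\langle n_x\rangle .
\]
We also need the geometric factor $\gamma=A\delta/(g|f|)$ and, with $\mu_*=\max(\mu,\max_x\phi_x)$, the number
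\[
n_*=1+\max\big(0,\mu_*+(4d+1)t\big)/U+\sqrt{T/U}.
\]

{\bf Theorem 1.} {\em For all $d,L,t,U,T$ we have $|\bar n(\mu)-n(\mu)|\le\epsilon=C\gamma\mathcal E$, where}
\begin{equation}
\mathcal E=\int_{-t}^{t}\frac{\delta\,\kappa(\mu+s)}{\delta+|s|}\,ds+\frac{n_*\delta}{t}
+\frac{n_*tg^2}{\delta^3}\ln^3\frac{\delta}{g}.\label{main}
\end{equation}

The proof is in (3) and (4), and assumes nothing about phases or correlations. The gradient enters only the last term, and does so quadratically. The bound passes to $L\to\infty$ wherever the limiting $n(\mu)$ is continuous, with $\kappa\,ds$ read as $dn$. We take this limit in the applications.

Consider a harmonic trap $\phi_x=\mu_0-t|x|^2/R^2$, and let $\mu$ range over a fixed closed interval below $\mu_0$. Then $g\asymp1/R$, $A=O(R^{d-1})$ and $|f|\asymp R^{d-1}\delta/g$, so $\gamma$ is bounded. If $\kappa$ is bounded near this interval, the integral in Eq.~(\ref{main}) is $O(\delta\ln(1/\delta))$. In units $t=1$, the choice $\delta^2=g\ln(1/g)$ gives
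\begin{equation}
\epsilon=O\big(g^{1/2}\ln^{3/2}(1/g)\big).\label{shell}
\end{equation}
A gradient therefore cannot create a larger feature in $\bar n$.

One can also set $\mu_0=\mu$ and use the center of the cloud. For $d=3$ the window is then a ball of radius $r\asymp R\delta^{1/2}$, with $g\asymp r/R^2$, $A=O(r^2)$ and $|f|\asymp r^3$. Again $\gamma$ is bounded, and $\delta=(R^{-1}\ln R)^{2/3}$ gives
\begin{equation}
\epsilon=O\big(R^{-2/3}\ln^{5/3}R\big).\label{center}
\end{equation}

(2) The second question is how accurately the peak locates $\mu_c$. Here we need the premise of~\cite{Z1} that the {\em bulk} compressibility has a cusp. Precisely, we assume that $\kappa$ is continuous for $|\mu-\mu_c|<\eta$, and that for $\mu\ne\mu_c$ in this range
\begin{equation}
{\rm sgn}(\mu_c-\mu)\,\kappa'(\mu)\ge a|\mu-\mu_c|^{-1-\alpha},\label{cusp}
\end{equation}
with $a>0$ and $-1<\alpha<0$. This is the standard behavior of the three-dimensional XY class, for which $\alpha=-0.0151(3)$ and $\nu=0.6717(1)$~\cite{CHPV}.

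{\bf Theorem 2.} {\em Assume Eq.~(\ref{cusp}) and put $\Delta=(13\epsilon/a)^{1/(1-\alpha)}$. Suppose the density is known within $\epsilon$ on a grid of spacing $\Delta$ that lies in $|\mu-\mu_c|<\eta$ and covers $|\mu-\mu_c|\le3\Delta$. Then the cell with the largest density increment contains $\mu_c$ or is adjacent to the cell that does.}

To see this, let $\kappa_j$ be the mean of $\kappa$ over cell $j$, and let cell $0$ contain $\mu_c$. For $j\ge2$, Eq.~(\ref{cusp}) gives
\[
\kappa_1-\kappa_j\ge\kappa_1-\kappa_2\ge a\Delta(3\Delta)^{-1-\alpha}
\ge\frac{13\epsilon}{3\Delta}.
\]
Each measured difference quotient is within $2\epsilon/\Delta$ of $\kappa_j$, so cell $1$ beats cell $j$. In the same way cell $-1$ beats every cell $j\le-2$. This proves Theorem 2.

With Eq.~(\ref{shell}), one profile gives $\mu_c$ within $g^{1/(2-2\alpha)}$ up to logarithms, which is $O(R^{-0.49})$. With Eq.~(\ref{center}), a scan of $\mu_0$ gives it within $O(R^{-0.65})$.

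(3) Theorem 1 rests on the following decoupling property. Put $\rho_x=(\phi_x-\mu)/g$ and $w=\delta/g\ge4$. For $\ell\ge4$ and $[r,r+\ell]\subset[-3w,3w]$, divide the lattice into an outer region $O$, a layer $S$ and an inner region $I$:
\[
O:\ \rho<r,\qquad S:\ r\le\rho<r+\ell,\qquad I:\ \rho\ge r+\ell.
\]
By (a), no bond joins $O$ to $I$.

{\bf Theorem 3.} {\em Let $u,u'\le\mu_*+t$ be any two potentials that agree on $S$. Obtain $\tilde u,\tilde u'$ by exchanging their values on $I$. Then}
\begin{equation}
\big|F[u]+F[u']-F[\tilde u]-F[\tilde u']\big|
\le Ctn_*A\,\frac{\ln^2\ell}{\ell}.\label{dec}
\end{equation}

We use a loop representation of the kind known for quantum spins~\cite{AN,Ue}, path reversal as in work on XY models~\cite{EL,QXY}, and the complex gauge transformation of~\cite{MS,KT}. The new step is to reverse the paths so that all mismatches of one sign fall on one face of the layer, and all those of the other sign on the other face. The gauge transformation then makes both kinds cheap.

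We first bound the density. Let $E_i$ and $p_i$ be the energies and Gibbs weights of $H=H[u]$. Since $\beta(E_j-E_i)\ge1-p_j/p_i$,
\[
\beta\langle b_x^\dagger[H,b_x]\rangle\ge\sum_{ij}(p_i-p_j)|\langle j|b_x|i\rangle|^2=-1 .
\]
Evaluating the commutator gives
\[
U\langle n_x(n_x-1)\rangle\le u_x\langle n_x\rangle+t\sum_{y\sim x}\langle b_x^\dagger b_y\rangle+T .
\]
Apply this at a site of largest density $n_{\rm m}$, where $|\langle b_x^\dagger b_y\rangle|\le n_{\rm m}$. We find $Un_{\rm m}(n_{\rm m}-1)\le(\max u+2dt)n_{\rm m}+T$. Hence
\begin{equation}
\langle n_x\rangle\le n_*\quad\text{whenever}\quad u\le\mu_*+(2d+1)t.\label{dens}
\end{equation}

Next we regard the two systems as one gas with colors $\sigma=1,2$, which feel $u$ and $u'$ respectively. The pair interaction is $U\delta_{xx'}\delta_{\sigma\sigma'}$. Two bosons on one site have a symmetric color state, so we may replace $\delta_{\sigma\sigma'}$ by $1-Q/2$, where
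\[
Q=(|12\rangle+|21\rangle)(\langle12|+\langle21|).
\]
Write the $N$-boson trace as $N!^{-1}\sum_\pi{\rm Tr}(\pi e^{-\beta H})$ over labeled particles, with $\pi$ a permutation, and expand in the hopping and in $Q$. The series converges and its terms are nonnegative.

A term consists of a diagram and a coloring. The diagram records the world lines, closed in time by $\pi$, and the $Q$ vertices, each joining two lines on one site. A coloring is allowed if colors change only at these vertices, and if at each vertex the two incoming lines differ in color, as do the two outgoing lines. The weight is a factor depending on the diagram alone, times the exponential of the time-integrated potentials felt by the colored lines.

At each vertex, join the incoming lines to each other and the outgoing lines to each other. The diagram becomes a set of closed loops. Draw color 1 as an arrow forward in time and color 2 as an arrow backward. The allowed colorings are then exactly the orientations of the loops.

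Call a hop between $O$ and $S$ an outer gate, and a hop between $S$ and $I$ an inner gate. Cut the loops at all gates, so that each piece lies in one region. Now reverse every piece in $I$, and every open piece in $S$ whose arrow ends at an inner gate. Leave all other pieces unchanged. There are three cases at a gate.

(i) The old arrow left $S$. The two pieces at the gate are treated alike, so their arrows still match.

(ii) The old arrow entered $S$ from $O$. Either the arrows still match, or both now point toward the gate. In the latter case the particle changes color from 1 to 2 as it hops.

(iii) The old arrow entered $S$ from $I$. Either the arrows still match, or both now point away from the gate. In the latter case the particle changes color from 2 to 1.

The new coloring is therefore allowed in the expansion for $H_1[\tilde u]+H_2[\tilde u']-W$, where
\begin{align*}
W={}&t\sum_{O\text{--}S\ \rm bonds}(b_{2x}^\dagger b_{1y}+b_{2y}^\dagger b_{1x})\\
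&+t\sum_{S\text{--}I\ \rm bonds}(b_{1x}^\dagger b_{2y}+b_{1y}^\dagger b_{2x}).
\end{align*}
Its weight is unchanged: nothing changes in $O$, colors and potentials are both exchanged in $I$, the two colors feel the same potential in $S$, and every hop still has amplitude $t$. The map is also injective. The old arrows are known in $O$, in $I$ and on closed loops in $S$, and they fix the old arrow of each open piece in $S$ through its gates. All other terms are nonnegative, so
\begin{equation}
e^{\beta(F[u]+F[u'])}\le{\rm Tr}\,e^{-\beta(H_1[\tilde u]+H_2[\tilde u']-W)}.\label{switch}
\end{equation}

Now let $\theta_x=\ln\ell$ for $\rho_x\le r+1$ and $\theta_x=-\ln\ell$ for $\rho_x\ge r+\ell-1$, with $\theta$ linear in $\rho$ in between. Conjugate the operator in Eq.~(\ref{switch}) by $\exp[\frac12\sum_x\theta_x(n_{1x}-n_{2x})]$. Both sums in $W$ are multiplied by $1/\ell$, and the ordinary hopping terms by $e^{\pm(\theta_x-\theta_y)/2}$.

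For any matrix $X$ and any Schatten norm,
\begin{equation}
\|e^X\|\le\|e^{(X+X^\dagger)/2}\|\label{bh}
\end{equation}
(Theorem IX.3.1 of~\cite{Bh}). Using the trace norm at each $N$, we may thus replace the conjugated Hamiltonian by its Hermitian part. For any two modes $b,c$ we have $b^\dagger c+c^\dagger b\le b^\dagger b+c^\dagger c$. The Hermitian part is therefore at least $H_1[\tilde u+\chi]+H_2[\tilde u'+\chi]$, with
\[
\chi_x=t\sum_{y\sim x}\Big(\cosh\frac{\theta_x-\theta_y}2-1\Big)+\frac{t\,z_x}{2\ell}.
\]
Here $z_x$ counts the $O$--$S$ and $S$--$I$ bonds at $x$.

By (a), the first term vanishes outside $S$, and $|\theta_x-\theta_y|/2\le2\ln\ell/\ell<1$. Hence $\chi_x\le2dt$, and (b) gives $\sum_x\chi_x\le CtA\ln^2\ell/\ell$. By Eq.~(\ref{dens}), adding $\chi$ raises each $F$ by at most $n_*\sum_x\chi_x$. This is one half of Eq.~(\ref{dec}). Interchanging $(u,u')$ with $(\tilde u,\tilde u')$ gives the other half, and proves Theorem 3.

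(4) We now prove Theorem 1. All layers below have $4\le\ell\le w$, so each use of Theorem 3 costs at most $q/\ell$, with $q=Ctn_*A\ln^2w$. Define
\[
G[u]=F[\mu+u]-F[\mu]-n(\mu)\sum_xu_x .
\]
This function is convex and nonnegative, and $G[0]=0$. It obeys Eq.~(\ref{dec}), because the linear term cancels there. For $|h|\le t$ write
\begin{gather*}
G_h(r,\ell)=G[h\,1_{r\le\rho<r+\ell}],\qquad D=G[h],\\
D_+(r)=G[h\,1_{\rho\ge r}],\qquad D_-(r)=G[h\,1_{\rho<r}],
\end{gather*}
and $\omega(h)=n(\mu+|h|)-n(\mu-|h|)$.

We first show that, on average, a shell may be replaced by one half as thick. Apply Theorem 3 to $h\,1_{r\le\rho<s}$ and the constant $h$. For $s-r\ge\ell$ this gives
\begin{equation}
\big|G_h(r,s-r)-D_+(r)-D_-(s)+D\big|\le q/\ell.\label{edge}
\end{equation}
Next apply it to $h-h\,1_B$ and $0$, where $B=\{s\le\rho<r\}$, $r-s\ge\ell$ and $|r|,|s|\le3w$. Convexity of $F$ at the constant $\mu+h$ gives $G[h-h\,1_B]\ge D-|B||h|\omega(h)$, and $|B|\le CAw$. Therefore
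\begin{equation}
D_+(r)+D_-(s)-D\ge-q/\ell-CAw|h|\omega(h).\label{gap}
\end{equation}

Let $J=[-3w,3w-2\ell]$ and $J'=[-3w,3w-\ell]$, with $\ell\le w/2$. Insert Eq.~(\ref{edge}) in the difference $\int_JG_h(r,2\ell)\,dr-\int_{J'}G_h(r,\ell)\,dr$. Up to an error $Cwq/\ell$, all that remains is
\[
-\int_0^\ell\big[D_+(3w-2\ell+s)+D_-(-3w+\ell+s)-D\big]ds .
\]
Equation~(\ref{gap}) bounds this from above. Convexity also gives $G_h\le\frac12G_{2h}$. Together, for $2|h|\le t$,
\begin{align}
\int_JG_h(r,2\ell)\,dr\le{}&\frac12\int_{J'}G_{2h}(r,\ell)\,dr\nonumber\\
&+C\big[wq/\ell+\ell Aw|h|\omega(h)\big].\label{rec}
\end{align}

We iterate this from $h=\pm20\delta$. Let $m\ge0$ be the largest integer with $2^m|h|\le t$ and $2^{-m}w\ge4$. Put $w_k=2^{-k}w$ and
\[
M_k=2^{-k}\int_{-3w}^{3w-w_k}G_{2^kh}(r,w_k)\,dr .
\]
For $k<m$, Eq.~(\ref{rec}) reads
\[
M_k\le M_{k+1}+C\big[q+Aw^2\delta\,2^{-k}\omega(2^kh)\big].
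\]
At the last step Eq.~(\ref{dens}) gives $G_{2^mh}(r,w_m)\le C2^m\delta\,n_*Aw_m$, so $M_m\le CAw^2\delta\,n_*2^{-m}$. Summing,
\[
\frac{M_0}{CAw^2\delta}\le\sum_{k<m}\frac{\omega(2^kh)}{2^k}+\frac{n_*}{2^m}
+\frac{m\,tn_*\ln^2w}{w^2\delta}.
\]
The sum over $k$ is at most a constant times the integral in Eq.~(\ref{main}), because the weights $2^{-k}$ with $2^k|h|\ge|s|$ add up to at most $80\delta/(\delta+|s|)$. Further, $m\le\log_2w$, $2^{-m}\le40\delta/t+8/w$, and $1/w\le\delta/t+t/(w^2\delta)$. Thus, for both signs,
\begin{equation}
\int_{-3w}^{2w}G_{\pm20\delta}(r,w)\,dr\le CAw^2\delta\,\mathcal E.\label{avg}
\end{equation}

It remains to build the trap and the weight $f$ out of such shells. Define
\[
v=g\int_{-3w}^{2w}\Big(\frac rw+\frac12\Big)1_{r\le\rho<r+w}\,dr .
\]
Then $\mu+v=\phi$ wherever $|\rho|\le2w$. Also $\delta f=g\int_{-w}^01_{r\le\rho<r+w}\,dr$. So $v\pm\delta f$ is an integral of shells over $-3w\le r\le2w$, with a coefficient of modulus at most $4g=20\delta/(5w)$. It is therefore a convex combination of $0$ and the potentials in Eq.~(\ref{avg}), with weight density at most $1/(5w)$. Hence
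\begin{equation}
G[v\pm\delta f]\le CAw\delta\,\mathcal E.\label{Gv}
\end{equation}

The potentials $\phi\pm\delta f$ and $\mu+v$ agree on the layers $[-2w,-w)$ and $[w,2w)$. Applying Theorem 3 to these layers in turn exchanges the two potentials between them, and gives
\[
F[\phi\pm\delta f]-F[\phi]\le F[\mu+v\pm\delta f]-F[\mu+v]+2q/w .
\]
We use Eq.~(\ref{Gv}), $G[v]\ge0$ and $q/w\le CAw\delta\mathcal E$ to obtain
\begin{equation}
F[\phi\pm\delta f]-F[\phi]\le\delta|f|\,\big(\pm n(\mu)+\epsilon\big).\label{fin}
\end{equation}
By convexity the left side is at least $\pm\delta|f|\bar n(\mu)$. This proves Theorem 1.

(5) Finally we turn to noise. In a large three-dimensional trap at fixed $T$, one ideal site-resolved image already achieves the accuracy of Eq.~(\ref{shell}). Let $\hat N=\sum_xf_xn_x$, $\lambda=\pm\beta\delta$ and $H=H[\phi]$, and assume $g\le T$. For any integer $K\ge1$,
\[
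e^{\lambda\hat N}e^{-\beta H}=\prod_{k=1}^Ke^{\lambda\hat N/K}e^{-\beta H_k/K},
\]
where $H_k=e^{\lambda(1-k/K)\hat N}He^{-\lambda(1-k/K)\hat N}$.

On each bond $|\lambda(f_x-f_y)|\le\beta g$. As in (3), the Hermitian part of $H_k$ is at least $H[\phi+\chi]$, now with $\chi_x=2dt(\beta g)^2$ for $|\rho_x|\le w+1$ and $\chi_x=0$ elsewhere. At fixed particle number each factor equals $e^{(\lambda\hat N-\beta H_k)/K}[1+O(K^{-2})]$. H\"older's inequality with Schatten $K$-norms and Eq.~(\ref{bh}) then give, as $K\to\infty$,
\[
T\ln\langle e^{\lambda\hat N}\rangle\le F[\phi\pm\delta f+\chi]-F[\phi].
\]
By Eqs.~(\ref{dens}) and (\ref{fin}) and Markov's inequality, the measured $\hat N/|f|$ differs from $n(\mu)$ by more than $2\epsilon$ with probability at most
\[
2\exp\big[-\beta\delta\epsilon|f|+C\beta n_*t(\beta g)^2Aw\big].
\]
In the setting of Eq.~(\ref{shell}) with $d=3$, we have $\delta\epsilon\gtrsim g$ and $Aw\asymp|f|\gtrsim g^{-5/2}$. The probability is then at most $2\exp(-c\,g^{-3/2})$ for some $c>0$ and all small $g$. Summing over the $O(1/\Delta)$ grid points shows that Theorem 2, with $2\epsilon$ in place of $\epsilon$, applies to a single image with probability tending to one.

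Thus a cusp in the bulk compressibility can be recovered from the trapped profile with an error that vanishes as a power of the trap size, and no scaling hypothesis about the trap is needed. The bulk cusp in Eq.~(\ref{cusp}) is assumed, and it is used only in Theorem 2. Our exponents $0.49$ and $0.65$ lie below the scaling predictions $0.598$ and $0.853$~\cite{PPS}, and we do not claim that they are optimal. The constants have not been optimized, so the bounds do not certify the $2\%$ agreement reported in~\cite{Z2} at a radius of 30 sites.

\end{document}
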